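\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Nonperturbative Gauge Invariant Linear Response Theories for Lattice Fermi Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density and spin responses of a strongly paired Fermi superfluid must obey the Ward identities and the $Q$-limit Ward identities. Existing theories meet these constraints formally, for selected diagrams, and without an error estimate. In this paper, we construct linear response theories for a lattice Fermi gas in which pairing fluctuations of any strength $g'$ are included exactly, while condensed pairs feel a coupling $g>g'$ that may be arbitrarily close to $g'$. Throughout the ordered phase at $T>0$, we prove that the response kernels exist in the thermodynamic limit and satisfy both identities in both channels. They are causal, have non-negative spectral weight, obey the $f$-sum rule and give a strictly positive superfluid density. We also construct finite-order approximations which keep both identities exactly and converge geometrically, uniformly in momentum and Matsubara frequency. As $g\rightarrow g'$, the dynamical response approaches that of the attractive Hubbard superfluid.
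\end{abstract}

\maketitle

\section{Introduction}
The compressibility, spin susceptibility and dynamical structure factors of strongly interacting Fermi gases have all been measured \cite{Ku,Sommer,Hoinka}. A theory of these quantities should obey the Ward identities, which express the conservation laws, and the $Q$-limit Ward identities, which tie the response to the thermodynamics. At the BCS level this is achieved by the consistent fluctuation of the order parameter (CFOP) \cite{Nambu,Kulik,GCH}.

Guo and He \cite{GH} extended both identities to a $G_0G$ theory of the pseudogap. They added Maki-Thompson (MT) and Aslamazov-Larkin (AL) diagrams to the BCS vertex, and allowed different couplings $g$ and $g'$ for condensed and non-condensed pairs. Their density vertex is an infinite series, and they warned that approximating it would probably violate the constraints. Later work included the pseudogap in the collective modes \cite{HG} and treated a broad class of self-energies \cite{Boyack}. Gauge invariance was also reconciled with the compressibility sum rule for Gaussian fluctuations \cite{Anderson,LHe}. All these theories keep a chosen set of diagrams. They do not prove that their equations are solvable or that the limit $\bq\rightarrow\mathbf{0}$ exists, and they do not bound the distance to the exact response.

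In this paper, we keep the two couplings of Ref.~\cite{GH}, regularize the gas on a lattice, and treat $g'$ exactly. For any $g>g'\geq0$, any dimension and any point of the ordered phase with $T>0$, we prove the following.
\begin{enumerate}
\item[(i)] The gap equation has a unique positive solution, which vanishes continuously at the transition.
\item[(ii)] The vertices and kernels exist in the thermodynamic limit. They obey the Ward and $Q$-limit Ward identities in the density and spin channels. The superfluid density is strictly positive.
\item[(iii)] The kernels are causal, have non-negative spectral weight and obey the $f$-sum rule.
\item[(iv)] There are finite-order approximations which obey the identities in (ii) exactly and converge geometrically.
\item[(v)] At non-real frequencies the kernel differs by $O(g-g')$ from the exact Kubo kernel of the Hubbard model in a symmetry-breaking field, and this field vanishes with $g-g'$.
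\end{enumerate}
To our knowledge, no earlier theory of an interacting Fermi superfluid has been proved to combine these constraints with convergence to the exact response.

Several tools are borrowed. Rayudu, Misawa, Zhao and Takahashi \cite{RMZT} recently proved a Lee-Yang theorem, and a field-induced gap, for a class of fermion models that includes the attractive Hubbard model in a pairing field. We need a variant with independent pairing fields and complex hopping, which we prove by the contraction method of Refs.~\cite{Asano,LS}. Deducing clustering from the absence of zeros follows Refs.~\cite{LP,FR}, and truncating a series in a zero-free region follows Ref.~\cite{Barvinok}. Combining an exact treatment of one interaction with a mean field treatment of another is also an old idea \cite{SIP,Bru}. The additional step here is a pair of correlation inequalities, obtained from the Lee-Yang property and the Ward identity, which control the collective modes at every coupling.

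We first set up the equilibrium theory, then treat the two channels, and finally discuss the approximations. We set $\hbar$, $k_B$ and the lattice constant to one.

\section{Self-consistent pairing field approach}
Consider a periodic $d$-dimensional cubic lattice of even side $L\geq4$, with hopping $t=1/2m>0$. With the pair operator $B_{\bx}=\psi_{\bx\downarrow}\psi_{\bx\uparrow}$, the Hamiltonian is
\begin{align}\label{H}
H={}&-t\sum_{\bx i\sigma}\big(e^{-iA_i}\psi^{\dagger}_{\bx+\be_i\sigma}\psi_{\bx\sigma}+e^{iA_i}\psi^{\dagger}_{\bx\sigma}\psi_{\bx+\be_i\sigma}\big)+\sum_{\bx}(A_0-\mu)(n_{\bx}-1)\nonumber\\
&-g'\sum_{\bx}\big(n_{\bx\uparrow}-\tfrac12\big)\big(n_{\bx\downarrow}-\tfrac12\big)-\sum_{\bx}\big(\eta B^{\dagger}_{\bx}+\bar\eta B_{\bx}\big).
\end{align}
The electromagnetic (EM) field $A_{\mu}$ and the independent pairing fields $\eta,\bar\eta$ may depend on $\bx$ and on the imaginary time $\tau$. In the spin channel $A_{\mu}$ is replaced by $S_{\sigma}A_{\mu}$ for spin $\sigma$, where $S_{\uparrow,\downarrow}=\pm1$. There a constant $A_0=-h$ is a Zeeman field.

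The theory is defined by the action
\begin{equation}\label{S}
\mathcal{S}=\sum_{\bx}\int_0^{\beta}d\tau\,\frac{\bar\eta\eta}{\lambda}-\ln Z,\qquad Z=\mathrm{Tr}\,T_{\tau}e^{-\int_0^{\beta}H d\tau},\qquad\lambda=g-g'>0,
\end{equation}
which is made stationary in $\eta$ and $\bar\eta$. This gives $\eta=\lambda\langle B\rangle$ and $\bar\eta=\lambda\langle B^{\dagger}\rangle$. Adding the first-order anomalous self-energy $g'\langle B\rangle$, we obtain $\Delta_{\mathrm{sc}}=g\langle B\rangle$. Thus condensed pairs feel $g$, and every fluctuation diagram carries $g'$, as in Ref.~\cite{GH}. Here no diagram in $g'$ is omitted. At $g'=0$ we recover the BCS theory.

Conjugation by $\exp[i\sum_{\bx}\theta_{\bx}(\tau)(n_{\bx}-1)]$, with $\theta$ periodic in $\tau$, shows that $\mathcal{S}$ is invariant under
\begin{equation}\label{gauge}
A_0\rightarrow A_0-i\partial_{\tau}\theta,\quad A_i\rightarrow A_i-\theta_{\bx+\be_i}+\theta_{\bx},\quad\eta\rightarrow e^{2i\theta}\eta,\quad\bar\eta\rightarrow e^{-2i\theta}\bar\eta.
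\end{equation}
We expand in the waves $e^{i\bq\cdot\bx-i\Omega\tau}$, with $Q=(i\Omega,\bq)$, $\bq\in[-\pi,\pi]^d$ and $\Omega$ a boson Matsubara frequency. Bond quantities are placed at the bond centers. Then $\delta A_{\mu}=iq_{\mu}\theta$, where $q_{\mu}=(i\Omega,-\hat{\bq})$ and $\hat q_i=2\sin(\bq\cdot\be_i/2)$.

In equilibrium $A_{\mu}=0$ and $\eta=\bar\eta$ is a non-negative constant. We write $p(\eta)=TL^{-d}\ln Z$ and $\varphi(\eta)=\langle B\rangle=p'(\eta)/2$, so that $|\varphi|\leq1/2$. The lattice version of $n/m$ is
\begin{equation}
D=t\sum_{\sigma}\langle\psi^{\dagger}_{\be_1\sigma}\psi_{\mathbf{0}\sigma}+\mathrm{h.c.}\rangle .
\end{equation}

\subsection{Correlations at Fixed Pairing Field}
We need two lemmas. For the first, fix $\eta_0>0$ and put
\begin{equation}\label{rate}
\kappa_0=\mathrm{arsinh}\frac{\eta_0}{2dt},\qquad w_1=e^{-\kappa_0}.
\end{equation}
Let $H_w$ be obtained from $H$ by multiplying $t$ by $s(w)$ and both pairing fields by $r(w)$, where
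\begin{equation}\label{sr}
s(w)=\frac{w}{1+w^2}\,\frac{1+w_1^2}{w_1},\qquad r(w)=\frac{1-w^2}{1+w^2}\,\frac{1+w_1^2}{1-w_1^2}.
\end{equation}
Then $w=0$ is an atomic limit and $w=w_1$ is the physical point.

Let $F(w)$ be a normal or anomalous Green function of $H_w$ between two sites at any two times, or its connected correlation with $\int d\tau\,e^{i\Omega\tau}O(\tau)$. Here $O$ is a local pair operator, or a local density or current of either channel. Let $\ell$ be the largest lattice distance between the two or three positions involved.

\emph{Lemma 1.} Let $\eta\geq\eta_0$ and $0<\kappa<\kappa_0$. Then $F(w_1)$ is the sum of its Taylor series $\sum_kF_kw_1^k$, and
\begin{equation}\label{L1}
|F_k|\,w_1^k\leq Ce^{-\kappa k},\qquad F_k=0\ \textrm{ for }k<\ell-1 .
\end{equation}
The constant $C$ is independent of $k$, $L$, $\Omega$, the positions and the times. Each $F_k$ is independent of $L$ for large $L$. These statements hold uniformly, with $F_k$ analytic, in a complex neighborhood of the given $t,\mu,\eta$ and of $h=0$.

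The proof is in Appendix~\ref{appA}. It follows that all these correlations have a limit as $L\rightarrow\infty$ and decay as $e^{-\kappa\ell}$. Their Fourier transforms are therefore smooth in the momenta and bounded uniformly in $\Omega$. Derivatives with respect to $\mu$, $\eta$ and $h$ commute with the limit, so they are still given by correlations at $Q=0$. From now on $L=\infty$ unless stated otherwise.

The second lemma concerns the connected pair correlations
\begin{equation}
\cG(\bx,\tau)=\langle T_{\tau}B_{\bx}(\tau);B^{\dagger}_{\mathbf{0}}\rangle,\qquad\cF(\bx,\tau)=-\langle T_{\tau}B_{\bx}(\tau);B_{\mathbf{0}}\rangle .
\end{equation}
The equilibrium $H$ is real and inversion symmetric. Hence both functions are real, $\cF(Q)$ is real, and $\cF$ is unchanged by $B\rightarrow B^{\dagger}$. A constant $\theta$ in Eq.~(\ref{gauge}) multiplies $\langle B\rangle$ by $e^{2i\theta}$. Differentiating with respect to $\theta$ and to $\eta$ gives, at $Q=0$ and for every $L$,
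\begin{equation}\label{sum}
\cG(0)+\cF(0)=\varphi/\eta,\qquad\cG(0)-\cF(0)=\varphi'.
\end{equation}

\emph{Lemma 2.} Let $\eta>0$. For every $L$,
\begin{equation}\label{L2a}
\cG(\bx,\tau)\geq0,\qquad\cF(\bx,\tau)\geq0 .
\end{equation}
For $L=\infty$ we have $\varphi>0$ and $\cF(0)>0$. Moreover, there is $c>0$ such that
\begin{equation}\label{L2b}
\cE(Q)\equiv\cG(0)-\re\cG(Q)\geq\begin{cases}c\,\hat{\bq}^2,&\Omega=0,\\ c,&\Omega\neq0.\end{cases}
\end{equation}

The proof is in Appendix~\ref{appB}. Inequalities similar to (\ref{L2a}) are known for classical plane rotators \cite{Dunlop}.

\subsection{Gap Equation}
The thermodynamic potential is $f(\eta)=\eta^2/\lambda-p(\eta)$. By Eq.~(\ref{sum}) and Lemma 2,
\begin{equation}
f'(\eta)=2\eta\Big(\frac1\lambda-\frac\varphi\eta\Big),\qquad\frac{d}{d\eta}\frac\varphi\eta=-\frac{2\cF(0)}{\eta}<0 .
\end{equation}
So $\varphi/\eta$ decreases strictly from a value $\chi_{\mathrm{pair}}\in(0,\infty]$ at $\eta=0^+$ to zero. The gap equation $\eta=\lambda\varphi(\eta)$ has a positive solution if and only if
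\begin{equation}\label{Th}
\lambda\chi_{\mathrm{pair}}>1 .
\end{equation}
This solution is unique and is the global minimum of $f$. Otherwise the minimum is at $\eta=0$.

Condition (\ref{Th}) defines the ordered phase, and we assume it from now on. At $g'=0$ it is the BCS criterion. It holds for every $\lambda>0$ if the Hubbard model with coupling $g'$ is itself superfluid, that is, if $\varphi(0^+)>0$.

The transition is continuous. For a trial value $\eta'>0$, the sign of $\lambda\varphi(\eta')-\eta'$ tells on which side of $\eta'$ the minimum lies. Also $\varphi(\eta')$ is continuous in $T$, $\mu$ and $g'$, because it is the derivative of a differentiable convex function which is continuous in them. Hence the minimum moves continuously. This proves (i).

\section{Gauge invariant linear response theories with exact pairing fluctuations}\label{secLR}
\subsection{Density Channel}
We perturb the two pairing fields by $\eta_R\pm i\eta_I$ and collect the perturbations in $u_a=(A_{\mu},\eta_R,\eta_I)$. They couple to the operators
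\begin{equation}
O^0=n-1,\quad O^i=it\sum_{\sigma}(\psi^{\dagger}_{\bx+\be_i\sigma}\psi_{\bx\sigma}-\mathrm{h.c.}),\quad O^R=-B-B^{\dagger},\quad O^I=i(B-B^{\dagger}).
\end{equation}
Let $\chi^{ab}(Q)$ be the Fourier transform of $\langle T_{\tau}O^a;O^b\rangle$, and let $\alpha,\alpha'$ run over $R,I$. The second derivative of $\mathcal{S}$ has the entries
\begin{equation}
\cQ^{\mu\nu}=D^{\mu\nu}-\chi^{\mu\nu},\quad\cQ^{\mu\alpha}=-\chi^{\mu\alpha},\quad\cQ^{\alpha\alpha'}\equiv\cM^{\alpha\alpha'}=\frac2\lambda\delta^{\alpha\alpha'}-\chi^{\alpha\alpha'},
\end{equation}
with $D^{\mu\nu}=D\,\mathrm{diag}(0,1,\dots,1)$ and $\cQ^{ab}(Q)=\cQ^{ba}(-Q)$. The linearized gap equation is $\cQ^{\alpha b}u_b=0$. If $\cM$ is invertible, it gives $\eta_{\alpha}=\Pi^{\nu}_{\alpha}A_{\nu}$ and the current $\delta J^{\mu}=K^{\mu\nu}A_{\nu}$, where
\begin{equation}\label{K}
\Pi^{\nu}_{\alpha}=-(\cM^{-1})_{\alpha\alpha'}\cQ^{\alpha'\nu},\qquad K^{\mu\nu}=\cQ^{\mu\nu}+\cQ^{\mu\alpha}\Pi^{\nu}_{\alpha}.
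\end{equation}

We first show that $\cM$ is invertible for every $Q\neq0$. The gap equation and Eq.~(\ref{sum}) give $1/\lambda=\cG(0)+\cF(0)$. Therefore
\begin{equation}\label{M}
\cM(Q)=2\begin{pmatrix}\cE(Q)+\cF(0)+\cF(Q)&\im\cG(Q)\\-\im\cG(Q)&\cE(Q)+\cF(0)-\cF(Q)\end{pmatrix}.
\end{equation}
By Eq.~(\ref{L2a}), $|\cF(Q)|\leq\cF(0)$. The Hermitian part of $\cM$ is thus at least $2\cE(Q)$, and
\begin{equation}\label{Minv}
\|\cM^{-1}(Q)\|\leq\frac{1}{2\cE(Q)}<\infty\qquad(Q\neq0).
\end{equation}
At $Q=0$ the phase entry vanishes, which is the Goldstone theorem. The amplitude entry is $f''(\eta)=4\cF(0)>0$.

Next we define the vertex. Let $G(P)$, with $P=(i\omega_n,\mathbf{p})$, be the normal Green function. Its spectral function is normalized and has a bounded second moment. Jensen's inequality gives $|\im G|\geq|\omega_n|/(\omega_n^2+C)$, so $G(P)\neq0$. We may therefore write its linear variation as $G(P+Q)\Lambda^a(P+Q,P)G(P)u_a$. The full EM vertex is
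\begin{equation}\label{V}
\Gamma^{\mu}(P+Q,P)=\Lambda^{\mu}(P+Q,P)+\Lambda^{\alpha}(P+Q,P)\Pi^{\mu}_{\alpha}(Q).
\end{equation}
In an expansion in $g'$, both terms contain the MT and AL diagrams along with all the others.

The vertex and the kernel satisfy the Ward identities
\begin{equation}\label{WI}
q_{\mu}\Gamma^{\mu}(P+Q,P)=G^{-1}(P+Q)-G^{-1}(P),\qquad q_{\mu}K^{\mu\nu}=K^{\mu\nu}q_{\nu}=0 .
\end{equation}
To prove them, note that the transformation (\ref{gauge}) leaves $\delta\mathcal{S}/\delta A_{\mu}$ unchanged and rotates $(\delta\mathcal{S}/\delta\eta_R,\delta\mathcal{S}/\delta\eta_I)$ by the angle $2\theta$. To first order in $\theta$,
\begin{equation}\label{GWI}
\cQ^{a\mu}iq_{\mu}+2\eta\cQ^{aI}=2f'(\eta)\,\delta^{aI}.
\end{equation}
This holds for every $L$ and hence in the limit, where the right side vanishes by the gap equation. Since $\cM$ is invertible, the rows $a=R,I$ give
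\begin{equation}
iq_{\mu}\Pi^{\mu}_R=0,\qquad iq_{\mu}\Pi^{\mu}_I=2\eta .
\end{equation}
The remaining rows give $K^{\mu\nu}q_{\nu}=0$, and $K^{\mu\nu}(Q)=K^{\nu\mu}(-Q)$ gives the other contraction. Thus the field $A_{\mu}=iq_{\mu}\theta$, together with the pairing field it induces, is a pure gauge transformation. It changes the Green function by $i\theta[G(P)-G(P+Q)]$, which is the first identity in Eq.~(\ref{WI}).

The $Q$-limit Ward identity and the compressibility sum rule read
\begin{equation}\label{QWI}
\lim_{\bq\rightarrow\mathbf{0}}\Gamma^0(P+Q,P)\big|_{\Omega=0}=\frac{dG^{-1}(P)}{d\mu},\qquad-\lim_{\bq\rightarrow\mathbf{0}}K^{00}(0,\bq)=\frac{dn}{d\mu}<\infty,
\end{equation}
where $d/d\mu$ includes the change of $\eta$. To prove them, observe that $O^0$ and $O^R$ are real matrices, while $O^i$ and $O^I$ are imaginary. The static correlation of two Hermitian operators is real, so it vanishes between these two groups. At $\Omega=0$ we therefore have
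\begin{equation}\label{static}
\Pi^0_I=0,\qquad\Pi^0_R=-\frac{\cQ^{R0}}{\cQ^{RR}},\qquad K^{00}=\cQ^{00}-\frac{\cQ^{0R}\cQ^{R0}}{\cQ^{RR}} .
\end{equation}
All entries are continuous at $\bq=\mathbf{0}$ by Lemma 1, and $\cQ^{RR}(0)>0$. A constant $A_0$ is a shift $-\delta\mu$, so $\cQ^{R0}(0)=-\partial_{\mu}f'$. The implicit function theorem then gives $\Pi^0_R\rightarrow-d\eta/d\mu$. In the same way
\begin{equation}
\Lambda^0(P,P)=\partial_{\mu}G^{-1},\quad\Lambda^R(P,P)=-\partial_{\eta}G^{-1},\quad\cQ^{00}(0)=-\partial_{\mu}n,\quad\cQ^{0R}(0)=\partial_{\eta}n .
\end{equation}
Substitution in Eqs.~(\ref{V}) and (\ref{K}) proves Eq.~(\ref{QWI}).

For the static current response, Eq.~(\ref{GWI}) eliminates the phase entries:
\begin{equation}\label{Kij}
K^{ij}(0,\bq)=\cQ^{ij}-\frac{\cQ^{ik}\hat q_k\,\hat q_l\cQ^{lj}}{\hat q_k\cQ^{kl}\hat q_l},\qquad\hat q_k\cQ^{kl}\hat q_l=4\eta^2\cQ^{II}\geq8c\,\eta^2\hat{\bq}^2 .
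\end{equation}
By cubic symmetry $\cQ^{ij}(0)$ is a multiple of $\delta^{ij}$, and we call the coefficient $n_s/m$. Expanding $\cQ^{II}$ in Eq.~(\ref{M}) to second order, we find the London form as $\bq\rightarrow\mathbf{0}$:
\begin{equation}\label{ns}
K^{ij}(0,\bq)=\frac{n_s}{m}\Big(\delta^{ij}-\frac{\hat q_i\hat q_j}{\hat{\bq}^2}\Big)+o(1),\qquad\frac{n_s}{m}=4\eta^2\sum_{\bx}x_1^2\int_0^{\beta}d\tau\,[\cG+\cF](\bx,\tau)>0 .
\end{equation}

Finally, we continue to real frequencies. Appendix~\ref{appC} shows that for each $\bq\neq\mathbf{0}$ there is a finite, positive semidefinite matrix measure $\tilde\varrho$ with
\begin{equation}\label{spec}
K^{\mu\nu}(z,\bq)=D^{\mu\nu}-\int\frac{\omega\,d\tilde\varrho^{\mu\nu}(\omega)}{\omega-z}
\end{equation}
at all $z=i\Omega\neq0$. At $\Omega=0$ the integral is replaced by the total mass of $\tilde\varrho$. Hence $K$ is analytic in the upper half plane, and there is no unstable mode. The dynamical structure factor, which is the measure $\omega(1-e^{-\beta\omega})^{-1}d\tilde\varrho^{00}$, is non-negative.

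By Eq.~(\ref{WI}), $-\Omega^2K^{00}=\hat q_iK^{ij}\hat q_j$. Take the real part and let $\Omega\rightarrow\infty$, using monotone convergence on the left and dominated convergence on the right. We obtain the $f$-sum rule
\begin{equation}\label{fsum}
\int\omega^2\,d\tilde\varrho^{00}(\omega)=D\,\hat{\bq}^2 .
\end{equation}

\subsection{Spin Channel}
The rotation $\psi_{\uparrow}\rightarrow\psi_{\downarrow}$, $\psi_{\downarrow}\rightarrow-\psi_{\uparrow}$ preserves $B$ and the equilibrium $H$, and reverses the spin density and current. So a spin field induces no pairing field at first order. The kernel $K_{\mathrm{S}}$ and the vertex $\Gamma_{\mathrm{S}\sigma}$ are the exact ones of $H$ at fixed $\eta$, and they exist by Lemma 1.

Conjugation by $\exp[i\sum_{\bx}\theta_{\bx}(n_{\bx\uparrow}-n_{\bx\downarrow})]$ leaves $B$ invariant. The argument for Eq.~(\ref{WI}) then gives
\begin{equation}\label{SWI}
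q_{\mu}\Gamma^{\mu}_{\mathrm{S}\sigma}(P+Q,P)=S_{\sigma}\big[G^{-1}(P+Q)-G^{-1}(P)\big],\qquad q_{\mu}K^{\mu\nu}_{\mathrm{S}}=K^{\mu\nu}_{\mathrm{S}}q_{\nu}=0 .
\end{equation}
Equation (\ref{spec}) holds for $K_{\mathrm{S}}$ by the Lehmann representation (\ref{Leh}), and Eq.~(\ref{fsum}) follows as before.

Reference \cite{GH} considered the spin $Q$-limit identity to be undefined for an unpolarized superfluid. In the present theory it holds in the form
\begin{equation}\label{SQWI}
\lim_{\bq\rightarrow\mathbf{0}}\Gamma^0_{\mathrm{S}\sigma}(P+Q,P)\big|_{\Omega=0}=\frac{dG^{-1}_{\sigma}(P)}{dh}\Big|_{h=0},\qquad-\lim_{\bq\rightarrow\mathbf{0}}K^{00}_{\mathrm{S}}(0,\bq)=\frac{d(n_{\uparrow}-n_{\downarrow})}{dh}\Big|_{h=0}.
\end{equation}
Indeed, $f$ is analytic near $(\eta,h=0)$ and even in $h$, and the field changes it by at most $|h|$. Its minimum at $h=0$ is unique and has $f''>0$. For small $h$ the minimum $\eta(h)$ is therefore analytic and even, so $\eta'(0)=0$. The right sides of Eq.~(\ref{SQWI}) are then the correlations at $Q=0$ and fixed $\eta$. They equal the left sides by continuity in $\bq$. This completes (ii) and (iii).

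\section{Approximations which preserve the constraints}
\subsection{Finite Order}
Choose $0<\eta_0\leq\eta$ and keep the functions (\ref{sr}) fixed. For a quantity $F$ of $H_w$, write $[F]_N=\sum_{k\leq N}F_kw_1^k$. We define the theory of order $N$ by
\begin{equation}\label{SN}
\mathcal{S}_N=\sum_{\bx}\int_0^{\beta}d\tau\,\frac{\bar\eta\eta}{\lambda}-[\ln Z]_N,\qquad G_N=[G]_N,
\end{equation}
and construct its gap equation, kernels and vertices as above. This is a rearranged linked-cluster expansion \cite{Metzner}. It contains finitely many diagrams, each with at most $N$ hopping lines joining single-site correlation functions.

For all large $N$, this theory satisfies Eqs.~(\ref{WI}), (\ref{QWI}), (\ref{SWI}) and (\ref{SQWI}) exactly, with its own $G_N$ and densities. The vertices are defined wherever $G_N\neq0$, which holds at any given $P$ for large $N$. Moreover, in both channels and for every $\kappa<\kappa_0$,
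\begin{equation}\label{err}
\sup_{Q\neq0}\big|K_N^{\mu\nu}(Q)-K^{\mu\nu}(Q)\big|\leq Ce^{-\kappa N}.
\end{equation}
The rate (\ref{rate}) involves only $\eta_0/2dt$, however large $g'$ is.

To prove this, note that the coefficient of order $k$ has range at most $k+1$. Summing Eq.~(\ref{L1}) over positions costs a power of $k$, which is absorbed by lowering $\kappa$. Hence $f_N'$, $f_N''$ and $\cQ_N$ differ from $f'$, $f''$ and $\cQ$ by $O(e^{-\kappa N})$, uniformly in $Q$ and near $\eta$. Since $f''(\eta)>0$, the new gap equation has exactly one nearby root $\eta_N=\eta+O(e^{-\kappa N})$. By Cauchy's estimate $\partial_{\eta}\cQ$ is bounded uniformly in $Q$, so the bound on $\cQ_N-\cQ$ survives this shift.

The symmetry (\ref{gauge}) holds for every $w$, because $r(w)$ multiplies $\eta$ and $\bar\eta$ by the same number. It therefore holds for every Taylor coefficient, and $\cQ_N$ obeys Eq.~(\ref{GWI}) exactly. The spin symmetries and the static decoupling hold for every real $w\in(-1,1)$, so they are inherited in the same way.

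It remains to control the denominators. For $\Omega\neq0$, $\cM^{-1}$ is uniformly bounded by Eqs.~(\ref{Minv}) and (\ref{L2b}). For $\Omega=0$, $\cQ^{RR}$ is continuous and positive on the whole Brillouin zone, so Eq.~(\ref{static}) is stable as well. The entry $\cQ^{II}$ vanishes at $\bq=\mathbf{0}$, and here we need the exact Ward identity of the truncated theory. It gives
\begin{equation}
4\eta_N^2\cQ_N^{II}=\hat q_k\cQ_N^{kl}\hat q_l\geq\big[8c\,\eta^2-O(e^{-\kappa N})\big]\hat{\bq}^2 .
\end{equation}
So $\cM_N$ is invertible at all $Q\neq0$, and $K^{ij}_N$ is given by Eq.~(\ref{Kij}) with $\cQ_N$ in place of $\cQ$. That expression is homogeneous of degree zero in $\hat{\bq}$, so its error is $O(e^{-\kappa N})$ uniformly. This proves Eq.~(\ref{err}).

The proofs of the identities in Sec.~\ref{secLR} used only the symmetries, continuity in $\bq$, the invertibility of $\cM$ and $f''>0$. They now apply unchanged, which proves (iv).

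\subsection{The Limit $g\rightarrow g'$}
Let $g'$ be the physical coupling, and suppose that the Hubbard model is superfluid. Its exact response is defined by Bogoliubov's prescription: take $L\rightarrow\infty$ in a fixed field $\eta$, and then let $\eta\rightarrow0^+$. The exact Kubo kernel in that field is $\cQ^{\mu\nu}$. In our theory $\lambda=\eta/\varphi(\eta)$, so $\lambda\rightarrow0$ is the same as $\eta\rightarrow0^+$.

Put $b(z)=(1+1/\im z)/|z|$ for $\im z>0$. Appendix~\ref{appC} shows that $|\chi^{ab}(z,\bq)|\leq C_0b(z)$ for $\lambda\leq1$, with $C_0$ depending only on $d,t,\mu$ and $g'$. If also $2C_0b(z)\leq1/\lambda$, then $\|\cM^{-1}\|\leq\lambda$, and Eq.~(\ref{K}) gives
\begin{equation}\label{exact}
\big|K^{\mu\nu}(z,\bq)-\cQ^{\mu\nu}(z,\bq)\big|\leq2C_0^2\,b(z)^2\,(g-g').
\end{equation}
This bound is uniform in $\bq$ and $T$, and it proves (v). The two kernels have the same limit points, so $K$ converges to the exact response whenever Bogoliubov's limit exists.

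The spin kernel and $n_s/m=\cQ^{11}(0)$ equal their exact values in the field $\eta$ for every $\lambda$. For the compressibility, Eq.~(\ref{static}) and $|\chi^{0R}|^2\leq\chi^{00}\chi^{RR}$ give
\begin{equation}
\chi^{00}(0)\leq\frac{dn}{d\mu}\leq\frac{\chi^{00}(0)}{1-\eta\varphi'/\varphi}.
\end{equation}
The functions $\zeta\mapsto\varphi(\eta\zeta)$ map the right half plane into itself (Appendix~\ref{appB}). As $\eta\rightarrow0$ they tend to the constant $\varphi(0^+)$ on the positive axis. Vitali's theorem gives $\eta\varphi'\rightarrow0$, so the relative error of the compressibility vanishes too.

\section{Conclusion}
We have obtained density and spin linear response theories for a lattice Fermi superfluid with pairing fluctuations of any strength. They satisfy the Ward and $Q$-limit Ward identities rigorously in the thermodynamic limit, and they have a stable Goldstone mode and non-negative spectral weight. The approximations (\ref{SN}) keep both identities exactly and have a controlled error. For this model they remove the conflict between consistency and computability noted in Ref.~\cite{GH}.

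The proofs require a lattice, $T>0$ and $\eta>0$. In the normal phase the theory is the exact Kubo theory of the Hubbard model, but Lemma 1 does not apply there. Non-negative spectral weight is not claimed at finite $N$, and the convergence in $N$ slows down as $g\rightarrow g'$. We have not proved that the limits $\bq\rightarrow\mathbf{0}$ and $g\rightarrow g'$ commute, nor that the Hubbard model orders at $g=g'$. For $d\leq2$ the order at $T>0$ is due to the mean field coupling $\lambda$.

\appendix
\section{Proof of the first lemma}\label{appA}
Let $\Psi_{\bx}=(\psi_{\bx\uparrow},\psi^{\dagger}_{\bx\downarrow})$ and $\bar\Psi_{\bx}=(\psi_{\bx\downarrow},\psi^{\dagger}_{\bx\uparrow})$. In this appendix $a,b$ label a site and a component. All our Hamiltonians have the form
\begin{equation}
H=-\frac12\sum_{ab}X_{ab}(\tau)[\bar\Psi_a,\Psi_b]-g'\sum_{\bx}\big(n_{\bx\uparrow}-\tfrac12\big)\big(n_{\bx\downarrow}-\tfrac12\big),\qquad X=\begin{pmatrix}\bar\eta&\xi_{\downarrow}^{T}\\-\xi_{\uparrow}&\eta\end{pmatrix},
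\end{equation}
where $\xi_{\sigma}$ is the matrix of hoppings and potentials. Write $\re X=(X+X^{\dagger})/2$. A real symmetric $\xi_{\uparrow}=\xi_{\downarrow}$ drops out of $\re X$.

Now let $X(\tau)$ be any continuous matrix function with $\re X\geq\delta>0$ and $\|X\|\leq R$. We claim that
\begin{equation}\label{claim}
Z\neq0,\qquad\re\langle T_{\tau}O_v\rangle\geq0,\qquad|\langle T_{\tau}\bar\Psi_a(\tau)\Psi_b(\tau')\rangle|\leq C(\delta,R).
\end{equation}
Here $O_v=(\sum_jv_j\bar\Psi_j)(\sum_jv_j^*\Psi_j)$, the index $j$ runs over finitely many points $(a,\tau)$, and equal-time products are antisymmetrized. In particular $\re\langle B_{\bx}(\tau)\rangle\geq0$.

Divide $[0,\beta]$ into $M$ slices of length $\epsilon$. To slice $k$ attach Grassmann variables and the function
\begin{equation}
\exp\Big[\epsilon\bar\Psi_kX(k\epsilon)\Psi_k+\epsilon g'\sum_{\bx}\bar\Psi_{k\bx1}\Psi_{k\bx1}\bar\Psi_{k\bx2}\Psi_{k\bx2}\Big].
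\end{equation}
Replacing each monomial by the totally antisymmetrized operator product gives an operator $Y_k=1-\epsilon H(k\epsilon)+O(\epsilon^2)$. At fixed $L$, therefore, $\mathrm{Tr}\,Y_M\cdots Y_1\rightarrow Z$, locally uniformly in complex parameters. The same holds with two fields inserted.

The normalized trace is a Gaussian state, and antisymmetrization removes the contractions within a slice. By Wick's theorem it is a Gaussian Grassmann average with covariance
\begin{equation}
\mathsf{C}_{ka,lb}=\langle\Psi_{ka}\bar\Psi_{lb}\rangle=\tfrac12\,\mathrm{sgn}(k-l)\,\{\Psi_a,\bar\Psi_b\}.
\end{equation}
The matrix $\mathsf{C}$ is real and antisymmetric. The normalized trace of $Y_M\cdots Y_1$ is then
\begin{equation}\label{ZM}
Z_M(\mathsf{X})=\prod_{k,\bx}\big(1+\epsilon g'\partial_{k\bx1}\partial_{k\bx2}\big)\det(1-\mathsf{C}\mathsf{X})
\end{equation}
at $\mathsf{X}=\bigoplus_k\epsilon X(k\epsilon)$. The derivatives are with respect to diagonal entries of $\mathsf{X}$.

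We show that $Z_M(\mathsf{X})\neq0$ for every matrix with $\re\mathsf{X}>0$. If the determinant vanished, some $y\neq0$ would satisfy $y=\mathsf{C}\mathsf{X}y$. Then $(\mathsf{X}y)^{\dagger}y=(\mathsf{X}y)^{\dagger}\mathsf{C}(\mathsf{X}y)$ would be imaginary, although its real part is positive.

Now apply the factors in Eq.~(\ref{ZM}) one at a time, assuming $g'>0$. Suppose that $W$ has no zero for $\re\mathsf{X}>0$ and is affine in each diagonal entry. Suppose also that $W+\epsilon g'\partial_1\partial_2W=0$ at such an $\mathsf{X}$. Adding $\zeta$ to both entries turns $W$ into
\begin{equation}
W+\zeta(\partial_1W+\partial_2W)+\zeta^2\partial_1\partial_2W .
\end{equation}
The two roots have the product $-\epsilon g'<0$, so one of them has $\re\zeta\geq0$. This contradicts the assumption on $W$. Hence each factor preserves the absence of zeros.

Since $O_v^2=0$ for Grassmann variables, $Z_M(\mathsf{X}+\zeta vv^{\dagger})=Z_M(\mathsf{X})(1+\zeta\langle O_v\rangle)$. This has no zero with $\re\zeta\geq0$, so $\re\langle O_v\rangle\geq0$.

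Next put $X_{\zeta}=\delta+\zeta(X-\delta)$. Its real part is positive when $\zeta$ lies within a distance $\delta/(R+\delta)$ of $[0,1]$. At $\zeta=0$ the Hamiltonian is Hermitian and $Z>0$. Hurwitz's theorem, as $M\rightarrow\infty$, gives the first statement in Eq.~(\ref{claim}), and the second passes to the limit.

On the same domain $1+\langle T_{\tau}O_v\rangle$ has real part at least one. At $\zeta=0$ its modulus is at most $1+(\sum_j|v_j|)^2$, by H\"older's inequality. The Schwarz-Pick lemma bounds it at $\zeta=1$ in terms of $\delta$, $R$ and $v$ only. Polarization, with $v$ supported on two points, gives the third statement.

We apply this to $H_w$. With $E=(\eta_0^2+4d^2t^2)^{1/2}$ we have $\eta_0r=E(1-w^2)/(1+w^2)$ and $2dt\,s=2Ew/(1+w^2)$. For $|w|<1$ and $\eta\geq\eta_0$,
\begin{equation}
\re X\geq\eta_0\re r-2dt\,|\im s|=E\,\frac{(1-|w|^2)(1+|w|^2-2|\im w|)}{|1+w^2|^2}>0 .
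\end{equation}
So Eq.~(\ref{claim}) holds with fixed $\delta$ and $R$ on the disk $|w|\leq w_1e^{\kappa}<1$. It persists under small complex changes of $t,\mu,\eta$ and $h$. It also persists when a small complex multiple of $e^{i\Omega\tau}O$ is added to $H_w$. Cauchy's estimate in that multiple bounds the connected correlations. Cauchy's estimate in $w$ then gives the bound in Eq.~(\ref{L1}).

Finally, $s(w)=O(w)$, so each term of $F_k$ involves at most $k$ bonds. When all other hoppings are set to zero, expectations factorize over the connected clusters, and odd operators have zero expectation. A term therefore vanishes unless its bonds, together with the bond of $O$ if there is one, form a single cluster containing all the positions. This requires $k\geq\ell-1$. It also makes $F_k$ independent of $L$ for large $L$.

\section{Proof of the second lemma}\label{appB}
By Eq.~(\ref{claim}), $\varphi$ is analytic with $\re\varphi\geq0$ for $\re\eta>0$. By Vitali's theorem this is also true for $L=\infty$. On the positive axis $\varphi$ is real. It is not identically zero, since $p(\eta)\geq\eta-\mathrm{const}$. Hence $\re\varphi>0$.

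The Schwarz-Pick lemma now gives $\eta|\varphi'|\leq\varphi$ for $\eta>0$. Equality would require $\varphi\propto\eta$ or $\varphi\propto1/\eta$, which contradicts $\varphi\leq1/2$. So $\cF(0)>0$ by Eq.~(\ref{sum}).

To prove Eq.~(\ref{L2a}), take $L$ finite and choose continuous functions $u(\bx,\tau)$, $v(\bx,\tau)$ with values in $[-1,1]$. Replace the two pairing fields by $\eta e^{\zeta u}$ and $\eta e^{\zeta v}$. They have positive real parts in the strip $|\im\zeta|<\pi/2$. By Eq.~(\ref{claim}), $\ln\langle B_{\mathbf{0}}(0)\rangle$ maps this strip into itself, and it is real at $\zeta=0$. By the Schwarz-Pick lemma its derivative there has modulus at most one:
\begin{equation}
\Big|\sum_{\bx}\int d\tau\,\big[u(\bx,\tau)\cG(-\bx,-\tau)-v(\bx,\tau)\cF(-\bx,-\tau)\big]\Big|\leq\frac\varphi\eta .
\end{equation}
Taking the supremum over $u$ and $v$, and using the Ward identity (\ref{sum}), we get
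\begin{equation}
\sum_{\bx}\int d\tau\,\big(|\cG|+|\cF|\big)\leq\frac\varphi\eta=\sum_{\bx}\int d\tau\,\big(\cG+\cF\big).
\end{equation}
This forces $\cG\geq0$ and $\cF\geq0$.

For Eq.~(\ref{L2b}) we need $D=(t/d)\,\partial p/\partial t>0$ at $L=\infty$. The pressure is convex in $t$, and it is even because the lattice is bipartite. If its slope vanished at some $t>0$, it would vanish on $(0,t]$. By Lemma 1 it would then vanish for all $t>0$. This is impossible, since a filled Fermi sea as a trial state shows that $p\rightarrow\infty$ as $t\rightarrow\infty$.

At finite $L$, put $y(\tau)=\cG(\be_i,\tau)+\cG(\be_i,\beta-\tau)$ for $0\leq\tau\leq\beta$. Then $y(0)=2\cG(\be_i,0)$, and
\begin{equation}
y'(0)=\langle[[H,B_{\be_i}],B^{\dagger}_{\mathbf{0}}]\rangle=-t\sum_{\sigma}\langle\psi^{\dagger}_{\mathbf{0}\sigma}\psi_{\be_i\sigma}\rangle=-\frac D2 .
\end{equation}
The first two $\tau$ derivatives of $\cG$ are bounded by norms of local commutators, uniformly in $L$. Hence $0\leq y(\tau)\leq y(0)-D\tau/2+C\tau^2$. The choice $\tau=\min(\beta,D/4C)$ gives $y(0)\geq D\tau/4$.

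It follows that $\cG(\be_i,\tau)\geq c_1>0$ on an interval $[0,\tau_1]$, with $c_1$ and $\tau_1$ independent of large $L$. Keeping only these terms,
\begin{equation}
\cE(Q)\geq c_1\sum_i\int_0^{\tau_1}d\tau\,\big[1-\cos(\bq\cdot\be_i-\Omega\tau)\big].
\end{equation}
At $\Omega=0$ the right side is $c_1\tau_1\hat{\bq}^2/2$. For $|\Omega|\geq2\pi T$ it is at least $c_1[\tau_1-2|\sin(\Omega\tau_1/2)|/|\Omega|]$, which is bounded away from zero. Lemma 1 allows us to take $L\rightarrow\infty$.

\section{Spectral representation}\label{appC}
For finite $L$ the Lehmann representation gives a positive semidefinite matrix measure $\varrho$ with
\begin{equation}\label{Leh}
\chi(z,\bq)=\int\frac{\omega\,d\varrho(\omega)}{\omega-z}=-\frac1z\int\omega\,d\varrho+\frac1z\int\frac{\omega^2d\varrho}{\omega-z}
\end{equation}
at $z=i\Omega\neq0$. Its total mass is $\chi(0,\bq)$, which is bounded by Lemma 1. Its first and second moments are $\langle[O^a_{\bq},O^{b\dagger}_{\bq}]\rangle$ and $\langle[[O^a_{\bq},H],O^{b\dagger}_{\bq}]\rangle$ per site. These are bounded by norms of local operators, uniformly in $L$, $\bq$, $T$ and bounded $\eta$.

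The measures are therefore tight. As $L\rightarrow\infty$, with allowed momenta tending to $\bq$, a subsequence converges, and Eq.~(\ref{Leh}) holds in the limit with the same bounds. The continuation in $z$ is unique by Carlson's theorem. Since $\eta\leq\lambda/2$, the last form of Eq.~(\ref{Leh}) gives $|\chi^{ab}|\leq C_0b(z)$ for $\lambda\leq1$.

To include the collective modes we use a version of Thouless's stability argument \cite{Thouless}. Let $\cL$ be multiplication by $\omega$ on the Hilbert space $L^2(\varrho)$. Let $U$ send a vector to the corresponding constant function, which lies in the domain of $\cL$. Then
\begin{equation}
\chi(z,\bq)=U^{\dagger}(\cL-z)^{-1}\cL U,\qquad\chi(0,\bq)=U^{\dagger}U .
\end{equation}
Let $V$ be $\lambda/2$ times the projector on the components $R,I$. For $\bq\neq\mathbf{0}$, Eq.~(\ref{M}) shows that $\cM(0,\bq)>0$, which means $V^{1/2}U^{\dagger}UV^{1/2}<1$. So $\mathsf{S}=1-UVU^{\dagger}$ is positive and has a bounded inverse.

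The operator $\tilde\cL=\mathsf{S}^{1/2}\cL\,\mathsf{S}^{1/2}$ is therefore self-adjoint. With $\tilde U=\mathsf{S}^{-1/2}U$, define for $\im z\neq0$
\begin{equation}
\tilde\chi(z)=\tilde U^{\dagger}(\tilde\cL-z)^{-1}\tilde\cL\tilde U=U^{\dagger}(\cL\mathsf{S}-z)^{-1}\cL U .
\end{equation}
Since $\cL\mathsf{S}=\cL-\cL UVU^{\dagger}$, the resolvent identity gives $\tilde\chi=\chi+\chi V\tilde\chi$. Then $(1-\chi V)(1+\tilde\chi V)=1$. Hence $\cM(z,\bq)$ is invertible off the real axis, and $\tilde\chi=(1-\chi V)^{-1}\chi$.

By Eq.~(\ref{K}), the $\mu\nu$ block of this matrix is $D^{\mu\nu}-K^{\mu\nu}$. The same formula at $\Omega=0$ gives $U^{\dagger}\mathsf{S}^{-1}U=\tilde U^{\dagger}\tilde U$. Taking $\tilde\varrho$ to be the spectral measure of $\tilde\cL$ between $\tilde U^{\dagger}$ and $\tilde U$ proves Eq.~(\ref{spec}).

\begin{thebibliography}{99}
\bibitem{Ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science \textbf{335}, 563 (2012).
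\bibitem{Sommer} A. Sommer, M. Ku, G. Roati, and M. W. Zwierlein, Nature \textbf{472}, 201 (2011).
\bibitem{Hoinka} S. Hoinka, M. Lingham, M. Delehaye, and C. J. Vale, Phys. Rev. Lett. \textbf{109}, 050403 (2012).
\bibitem{Nambu} Y. Nambu, Phys. Rev. \textbf{117}, 648 (1960).
\bibitem{Kulik} I. O. Kulik, O. Entin-Wohlman, and R. Orbach, J. Low Temp. Phys. \textbf{43}, 591 (1981).
\bibitem{GCH} H. Guo, C.-C. Chien, and Y. He, J. Low Temp. Phys. \textbf{172}, 5 (2013).
\bibitem{GH} H. Guo and Y. He, arXiv:1407.6799.
\bibitem{HG} Y. He and H. Guo, arXiv:1505.04080.
\bibitem{Boyack} R. Boyack, B. M. Anderson, C.-T. Wu, and K. Levin, arXiv:1602.02156.
\bibitem{Anderson} B. M. Anderson, R. Boyack, C.-T. Wu, and K. Levin, arXiv:1602.03525.
\bibitem{LHe} L. He, arXiv:1602.06502.
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, \emph{Lee-Yang theorem for fermions}, arXiv:2609.23942.
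\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. \textbf{29}, 350 (1970).
\bibitem{LS} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. \textbf{80}, 153 (1981).
\bibitem{LP} J. L. Lebowitz and O. Penrose, Commun. Math. Phys. \textbf{11}, 99 (1968).
\bibitem{FR} J. Fr\"ohlich and P.-F. Rodriguez, arXiv:1205.6643; J. Stat. Phys. \textbf{166}, 828 (2017).
\bibitem{Barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions} (Springer, 2016).
\bibitem{SIP} D. J. Scalapino, Y. Imry, and P. Pincus, Phys. Rev. B \textbf{11}, 2042 (1975).
\bibitem{Bru} J.-B. Bru and W. de Siqueira Pedra, Mem. Amer. Math. Soc. \textbf{224}, no. 1052 (2013).
\bibitem{Dunlop} F. Dunlop, Commun. Math. Phys. \textbf{49}, 247 (1976).
\bibitem{Metzner} W. Metzner, Phys. Rev. B \textbf{43}, 8549 (1991).
\bibitem{Thouless} D. J. Thouless, Nucl. Phys. \textbf{22}, 78 (1961).
\end{thebibliography}

\end{document}
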